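\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Cl}{\mathrm{Cl}_2}
\begin{document}

\title{A controlled equation of state for the symplectic to unitary crossover in nonlinear sigma-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equation of state is derived for Wegner's localization model with weakly broken time reversal invariance. It is based on the complete two-loop conductivity with massive diffusion modes, and its error is bounded uniformly through the crossover. For small $\epsilon=d-2$ it covers the metallic phase and the critical line at all frequencies. Closed forms are given for spin-conserving symmetry breaking and for magnetic impurities. They yield the universal amplitude of the shift of the mobility edge, and the two-dimensional localization length up to a single constant of the unitary model.
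\end{abstract}
\maketitle

\section{INTRODUCTION}

Near two dimensions, the Anderson transition is described by a nonlinear $\sigma$-model \cite{W79,ELK}. The action has a symplectic symmetry if time reversal invariance holds, and a unitary one otherwise. (We name the models after these groups. The symplectic model is the orthogonal class of Wigner and Dyson.) For each model an equation of state, which gives the conductivity in terms of disorder and frequency, is available \cite{VW,H81,YB}. Weak breaking of time reversal invariance induces a crossover between the two. Its scaling form is due to Khmel'nitskii and Larkin \cite{KL}. Wegner found the crossover exponent to be $\phi=2\nu$ if spin is conserved and $\phi=2\nu+3$ for magnetic impurities \cite{W86}, and the latter value has numerical support \cite{JKS}.

Much less is known about the scaling function. Yang and Belitz (YB) \cite{YB} constructed a crossover equation of state from two-loop renormalization group (RG) functions. They used an ansatz for the first integral of the flow, an interpolation for the scaling function, and a boundary condition imposed at unit frequency. The errors of these steps are not controlled. Lerner and Imry \cite{LI} switched abruptly from one $\beta$-function to the other, a method that has also been applied to spin-flip scattering \cite{KR}. This gives the leading order, but fixes the crossover length only up to a factor. At two-loop order, the dynamical conductivity of the pure unitary model is known \cite{H81,ONMW}. For a uniform magnetic field in $d=2$, the two-loop reduction of the logarithmic magnetoconductivity has been found \cite{MGG}, and an interpolating two-loop expression has been used to estimate the localization length \cite{K04}. We are not aware of a crossover equation of state with a controlled error.

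The purpose of this paper is to derive one. We calculate the two-loop conductivity with massive modes, including all finite terms, and use it to join the two RG flows. The method is the threshold matching familiar from particle physics \cite{dec}. The main result is Eq.~(3.7). It applies to the model of YB, and also to magnetic impurities, which require an additional coupling constant. It shows that the critical amplitude in the YB interpolation is off by a factor that diverges as $\epsilon\to0$, and it determines the shift of the mobility edge, whose amplitude YB left open.

We work within the replica loop expansion. From the literature we take the renormalizability of the model, the decoupling of massive modes, and the RG functions of the two pure models, quoted in Eqs.~(2.16), (2.18) and (3.3). The results are asymptotic for large conductance. They do not cover the strong-coupling regime, the transition in $d=3$, or the orbital effect of a uniform field.

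\section{THE MODEL, AND ITS RENORMALIZATION}

\subsection{The Action}

The field $Q$ is a hermitian matrix with $Q^2=1$ and $\tr Q=0$. It carries a retarded-advanced index, a replica index taking $N\to0$ values, and an internal index taking $2n$ values. Here $n=1$ if one spin direction can be treated by itself, and $n=2$ if the two are mixed. We write $\Tr=\tr/2n$.

$Q$ is a linear combination, with real matrix coefficients, of $4n^2$ internal matrices $\gamma_a$. For $n=1$ these are the quaternion units $\tau_0,\dots,\tau_3$. For $n=2$ they are $\tau_r\otimes\{1,\sigma_x,\sigma_z,i\sigma_y\}$. In both cases $\gamma_0=1$, and
\begin{gather}
\gamma_a\gamma_b=\pm\gamma_{a+b}=\chi_{ab}\gamma_b\gamma_a,\qquad
\gamma_a^\dagger=\gamma_a^{-1}=\eta_a\gamma_a, \notag\\
\eta_{a+b}=\eta_a\eta_b\chi_{ab},\qquad
\sum_a\eta_a=-2n,\qquad
\sum_a\chi_{ab}=4n^2\delta_{b0}. \tag{2.1}
\end{gather}
The first relation defines the addition of labels, with $a+a=0$, and $\chi_{ab}$ and $\eta_a$ are signs. The action is
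\begin{equation}
S=\frac1{4T}\int\Tr\big[(\nabla Q)^2-2H\Lambda Q\big]
-\frac1{8T}\sum_\Theta\int\Big[G\,\Tr\Theta^\dagger Q\Theta Q-2nG'(\Tr\Theta Q)^2\Big]. \tag{2.2}
\end{equation}
$T$ measures the disorder, $H$ is the imaginary frequency divided by the bare diffusion constant, and $\Lambda=\pm1$ on the retarded and advanced blocks. The matrices $\Theta$ are some of the $\gamma_a$. We consider two cases.

(A) $n=1$, $\Theta=\tau_3$, and $G'=0$. This is the model of YB. It describes spin-conserving perturbations such as random flux.

(B) $n=2$, and $\Theta=\tau_0\otimes\sigma_x,\ \tau_0\otimes\sigma_z,\ \tau_3\otimes i\sigma_y$. This describes isotropic magnetic impurities \cite{ELK}. The coupling $G'$ is generated under renormalization.

We parameterize
\begin{equation}
Q=W+\Lambda\sqrt{1-W^2},\qquad
W=\begin{pmatrix}0&q\\ q^\dagger&0\end{pmatrix},\qquad
q=\sum_a q_a\otimes\gamma_a, \tag{2.3}
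\end{equation}
with real $N\times N$ matrices $q_a$. We use dimensional regularization, so the Jacobian does not contribute. Let $k_a$ be the number of matrices $\Theta$ that anticommute with $\gamma_a$, and let $m_a^2=H+k_aG$. Let $K$ act as $-\nabla^2+m_a^2$ on the $\gamma_a$-component of a matrix. Then, up to a constant,
\begin{equation}
S=\frac1{4T}\int\Tr\Big[WKW+\tfrac14W^2KW^2\Big]
+\frac{nG'}{16T}\sum_\Theta\int(\Tr\Theta\Lambda W^2)^2+O(W^6). \tag{2.4}
\end{equation}
The propagator is
\begin{equation}
\langle q_{a,ij}\,q_{b,kl}\rangle=T\delta_{ab}\delta_{ik}\delta_{jl}D_a,\qquad
D_a(p)=\frac1{p^2+m_a^2}. \tag{2.5}
\end{equation}

Modes whose $\gamma_a$ commutes with $\tau_3$ are diffusons, and the others are Cooperons. Multiplication by $\tau_3$ groups the modes into pairs of equal mass. The two members of a diffuson pair have opposite $\eta$, and those of a Cooperon pair have equal $\eta$. The pairs are as follows.
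\begin{center}
\begin{tabular}{c|c|c}
case & diffuson pairs & Cooperon pairs\\ \hline
(A) & one with $k=0$ & one with $k=1$, $\eta=-1$\\
(B) & one with $k=0$, three with $k=2$ & three with $k=1$, $\eta=-1$; one with $k=3$, $\eta=+1$
\end{tabular}
\end{center}

\subsection{The Conductivity to Two-Loop Order}

We normalize the conductivity $\sigma$ by its bare value and obtain it from the response to a constant gauge field, $\partial_xQ\to\partial_xQ+\alpha[Y\Lambda,Q]$. Here $Y$ has the form of $W$ with $q=y\otimes\gamma_0$, and $\Tr Y^2=2\,\tr yy^T=1$. The term of order $\alpha^2$ in the free energy gives
\begin{equation}
\sigma=\tfrac14\big\langle\Tr[Y\Lambda,Q]^2\big\rangle-\frac1{8T}\int d\mathbf x\,\langle j(\mathbf x)j(0)\rangle,
\qquad j=\Tr\big(\partial_xQ\,[Y\Lambda,Q]\big). \tag{2.6}
\end{equation}
A longitudinal gauge field is equivalent to a local rotation of $\Lambda$. Since $\langle Q\rangle=\Lambda$ for $N\to0$, this $\sigma$ is also the coefficient of $p^2$ in the inverse propagator of $q_0$, which is the definition used by YB.

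Substituting Eq.~(2.3), we find $j=2\,\Tr Y\partial_xW+j_3+O(W^5)$ with $j_3=\Tr YW(\partial_xW)W$. The first term is a gradient and drops out at zero wavenumber. The averages of $\Tr Y^2W^2$ and $\Tr Y^2W^4$ contain a free replica sum and vanish. This leaves
\begin{equation}
\sigma=1+\tfrac12\langle\Tr YWYW\rangle+\tfrac18\langle\Tr YW^2YW^2\rangle
-\frac1{8T}\int\langle j_3\,j_3\rangle+O(T^3). \tag{2.7}
\end{equation}
We evaluate the three averages in turn. Let $I_a=I(m_a^2)=\int_pD_a(p)$, with $\int_p=\int d^dp/(2\pi)^d$.

The first average requires the one-loop self-energy. In a vertex $\Tr q_1q_2^\dagger Kq_3q_4^\dagger$, a contraction of neighboring fields produces a factor $N$. The two remaining contractions, with internal mode $a$ and external mode $b$, each carry the sign $\Tr(\gamma_a\gamma_b^\dagger)^2=\eta_{a+b}$. The retarded and advanced blocks contribute equally. The momentum integral is
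\[
\int_k\big[(p+k)^2+m_{a+b}^2\big]D_a(k)=(p^2+m_{a+b}^2-m_a^2)I_a .
\]
For the $G'$-vertex one has $\Tr\Theta\Lambda W^2=4\sum\pm\,\tr q_bq_{b+\Theta}^T$. The sum runs over the unordered pairs $\{b,b+\Theta\}$ that anticommute with $\Theta$. The correction to $D_b^{-1}$ is therefore
\begin{equation}
\delta K_b(p^2)=\frac T2\sum_a\eta_{a+b}(p^2+m_{a+b}^2-m_a^2)I_a+2nTG'{\sum_\Theta}'I_{b+\Theta}, \tag{2.8}
\end{equation}
where the prime restricts the sum to those $\Theta$ that anticommute with $\gamma_b$. The average $\frac12\langle\Tr YWYW\rangle$ equals $\frac T2\sum_b\eta_b\int_p(D_b-D_b^2\,\delta K_b)$. With $\delta_b=\delta K_b(-m_b^2)$ this is, to order $T^2$,
\begin{equation}
\tfrac12\langle\Tr YWYW\rangle=\frac T2\sum_b\eta_bI(m_b^2+\delta_b)-\frac{T^2}4\sum_{a,b}\eta_a\chi_{ab}I_aI_b. \tag{2.9}
\end{equation}

The second average is that of $\frac14\Tr\,y\,q_1^\dagger q_2\,y^Tq_3q_4^\dagger$. The pairing (12)(34) is of order $N^2$. The pairings (14)(23) and (13)(24) carry the signs $\eta_a\eta_b$ and $\chi_{ab}$, respectively. Hence
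\begin{equation}
\tfrac18\langle\Tr YW^2YW^2\rangle=\frac{T^2}8\sum_{a,b}(\eta_a\eta_b+\chi_{ab})I_aI_b. \tag{2.10}
\end{equation}

For the third average we write
\[
j_3=2\sum_{a+b+c=0}\Tr(\gamma_a\gamma_b^\dagger\gamma_c)\ \tr\,y^Tq_a(\partial_xq_b^T)q_c .
\]
A contraction within one vertex leaves a gradient and does not contribute. There are six ways to join $(a,b,c)$ to the second vertex. Those that keep $a$ in the first position or $c$ in the last contain a closed replica loop. The other three are the orders $(c,b,a)$, $(c,a,b)$ and $(b,c,a)$. Their signs are $\chi_{ab}$, $\eta_a\eta_b$ and $\eta_b\eta_c$, and the last two contribute equally. Averaging over directions gives
\begin{equation}
-\frac1{8T}\int\langle j_3j_3\rangle=-\frac{T^2}{4d}\sum_{a+b+c=0}\int_{p_a,p_b}
\big[\chi_{ab}\,p_b^2+2\eta_a\eta_b\,\mathbf p_a\!\cdot\mathbf p_b\big]D_aD_bD_c, \tag{2.11}
\end{equation}
with $\mathbf p_a+\mathbf p_b+\mathbf p_c=0$. We now use $2\mathbf p_a\cdot\mathbf p_b=p_c^2-p_a^2-p_b^2$, cancel numerators against propagators, and define
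\begin{align}
M_{ab}&=\chi_{ab}(1-\eta_a-\eta_b)+\eta_a\eta_b,\qquad B_{abc}=\int_{p_a,p_b}D_aD_bD_c, \notag\\
V_{abc}&=\eta_a\eta_b(m_a^2+m_b^2-m_c^2)-\chi_{ab}m_c^2. \tag{2.12}
\end{align}
Equation (2.11) then becomes $-(T^2/4d)\big[\sum M_{ab}I_aI_b+\sum V_{abc}B_{abc}\big]$. The double sums in Eqs.~(2.9) and (2.10) add up to $(T^2/8)\sum M_{ab}I_aI_b$. Altogether,
\begin{equation}
\sigma=1+\frac T2\sum_b\eta_bI(m_b^2+\delta_b)
+\frac{T^2}{8d}\Big[\epsilon\sum_{a,b}M_{ab}I_aI_b-2\sum_{a+b+c=0}V_{abc}B_{abc}\Big]+O(T^3). \tag{2.13}
\end{equation}

\subsection{Renormalization}

The one-loop integral is
\begin{equation}
I(m^2)=-\frac{S_\epsilon m^\epsilon}{2\pi\epsilon},\qquad S_\epsilon=\Gamma(1-\epsilon/2)(4\pi)^{-\epsilon/2}. \tag{2.14}
\end{equation}
We introduce
\begin{equation}
u_B=\frac{2\pi}{S_\epsilon T},\qquad \bar\sigma=u_B\sigma,\qquad \Omega=u_BH,\qquad \mu^2=\Omega/\bar\sigma. \tag{2.15}
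\end{equation}
Here $\bar\sigma$ is the conductivity in units of $S_\epsilon e^2/\pi h$, and $\Omega$ is proportional to the frequency times the density of states. Neither needs renormalization. The length $1/\mu$ is the self-consistent diffusion length of Ref.~\cite{VW}.

Let $u(\kappa)$ be the minimally subtracted conductance at wavenumber $\kappa$, so that $u_B=\kappa^\epsilon(u-n/\epsilon)$ to the order needed. For $n=1$ the disorder parameter of YB is $t=4/u$. The $\beta$-function of the symplectic model has no two- or three-loop term \cite{beta}. With $l=-\ln\kappa$,
\begin{equation}
\frac{du}{dl}=\epsilon u-n+O(u^{-3}),\qquad
u(\kappa)=\frac n\epsilon\big[1\pm(\kappa\xi_0)^{-\epsilon}\big]+O(u^{-2}). \tag{2.16}
\end{equation}
The signs refer to the metallic and insulating sides of the transition at $G=0$, and $\xi_0$ is the correlation length of that transition. On the metallic side $\bar\sigma(\Omega=G=0)=(n/\epsilon)\xi_0^{-\epsilon}$. In $d=2$ one has $u=n\ln(\kappa\xi_0)$. As usual, it is understood that critical exponents also receive corrections from the omitted terms.

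The pole of $\delta_b$ is obtained by replacing each $I_a$ in Eq.~(2.8) with $I(\kappa^2)$. Equation (2.1) implies $\sum_a\eta_{a+b}(k_{a+b}-k_a)=2n\eta_\Theta k_b$, so
\begin{equation}
\delta_b^{\rm pole}=nT\,I(\kappa^2)\Big\{H+k_b\big[(1+\eta_\Theta)G+2G'\big]\Big\}. \tag{2.17}
\end{equation}
The first term turns $H$ into $\mu^2$, and the second renormalizes $G$. In case (A), $\eta_\Theta=-1$ and $G$ is not renormalized. In case (B), $\eta_\Theta=1$ and $dG/dl=2n(G+G')/u$. The two operators that transform irreducibly under the symplectic group correspond to $G'=G/2$ and $G'=-G$, and their anomalous dimensions have no two-loop term \cite{W86}. Up to terms of order $u^{-3}$ in the logarithmic derivatives, we thus have
\begin{equation}
\text{(A)}\ \ G=\text{const};\qquad
\text{(B)}\ \ G+G'\propto[\kappa^\epsilon u(\kappa)]^{-3},\quad G-2G'=\text{const}. \tag{2.18}
\end{equation}
The one-loop coefficients found here agree with $\phi=2\nu$ and $\phi=2\nu+3$, respectively.

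From now on $m_a^2=\mu^2+k_aG$. We define a single Cooperon scale $m$ by
\begin{equation}
n\,m^\epsilon=-\tfrac12\sum_a\eta_am_a^\epsilon, \tag{2.19}
\end{equation}
and take $u$, $G$ and $G'$ at $\kappa=m$. With this choice the one-loop conductivity is simply $m^\epsilon u(m)$.

The two-loop terms are now finite. After the subtraction of Eq.~(2.17), each $I_a$ in $\delta_b$ is replaced by $I_a-I(m^2)$. For $\epsilon\to0$ this equals $-L_a/4\pi$, where $L_a=\ln(m_a^2/m^2)$. Equation (2.1) gives $\sum_aM_{ab}=0$, so the same replacement can be made in the $M$-term of Eq.~(2.13). That term is therefore of order $\epsilon$. The integrals $B_{abc}$ converge. Using $dI/dm_b^2=-1/(4\pi m_b^2)$ in $d=2$, we obtain, at fixed $m/\mu$,
\begin{equation}
\bar\sigma=m^\epsilon\Big[u+\frac Fu+O(\epsilon/u)+O(u^{-2})\Big], \tag{2.20}
\end{equation}
with
\begin{equation}
F=\frac1{16}\sum_b\frac{\eta_b}{m_b^2}\Big[\sum_a\eta_{a+b}(m_{a+b}^2-m_a^2-m_b^2)L_a+4nG'{\sum_\Theta}'L_{b+\Theta}\Big]
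-\frac18\sum_{a+b+c=0}V_{abc}J_{abc}. \tag{2.21}
\end{equation}
Here $J_{abc}$ is $4\pi^2B_{abc}$ in $d=2$. It is known in terms of Clausen's function $\Cl(\theta)=\sum_{k\ge1}k^{-2}\sin k\theta$ \cite{DT},
\begin{equation}
J_{abc}=\int_0^\infty\!d\rho\,\rho\,K_0(m_a\rho)K_0(m_b\rho)K_0(m_c\rho)=\frac1{8\mathcal A}\sum_{i=1}^3\Cl(2\theta_i), \tag{2.22}
\end{equation}
where $\mathcal A$ and $\theta_i$ are the area and the angles of the triangle with sides $m_a,m_b,m_c$. Two special cases will be needed:
\begin{equation}
m^2J(m,m,m)=\lambda\equiv\frac{\Cl(\pi/3)}{\sqrt3}\simeq0.586,\qquad
J(\mu\to0,m,m)\simeq\frac{\ln(m^2/\mu^2)+2}{4m^2}. \tag{2.23}
\end{equation}

\section{THE EQUATION OF STATE}

Equation (2.20) cannot be used at low frequencies, where $F$ diverges like $\ln\mu$. We now resum these logarithms. It is convenient to use the dimensionless conductance at the diffusion length, $U=\bar\sigma/\mu^\epsilon$.

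\subsection{The Two Pure Models}

For $G=G'=0$ we have $m=\mu$ and $L_a=0$. Furthermore, $\sum V_{abc}=\mu^2(4n^2-4n^2)=0$. Hence $F=0$, and
\begin{equation}
\bar\sigma=\mu^\epsilon u(\mu)=\frac n\epsilon\big[(\Omega/\bar\sigma)^{\epsilon/2}\pm\xi_0^{-\epsilon}\big]. \tag{3.1}
\end{equation}
This is the self-consistent theory of Ref.~\cite{VW}.

The unitary model is obtained by keeping only the modes $\gamma_a=1$ and $\tau_3$. Equation (2.13) then gives $\sigma=1+(T^2/2d)(\epsilon I_0^2+2HB_{000})$, in agreement with Ref.~\cite{ONMW}. Equivalently,
\[
\bar\sigma=u_B+\frac{\mu^{2\epsilon}}{u_B}\Big[\frac1{4\epsilon}-\frac18+\frac\lambda2+O(\epsilon)\Big].
\]
Let $v$ be the minimally subtracted conductance of this model, whose loop expansion proceeds in powers of $v^{-2}$. Removing the pole gives
\begin{equation}
U^2=v^2(\mu)+\lambda-\tfrac14+O(\epsilon)+O(v^{-2}). \tag{3.2}
\end{equation}
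The flow of $v$ is \cite{beta}
\begin{equation}
\frac{dv}{dl}=\epsilon v-\frac1{2v}-\frac3{8v^3}+O(v^{-5}). \tag{3.3}
\end{equation}
For $w=v^2+\lambda-\frac14$ this reads
\begin{equation}
\frac{dw}{dl}=2\epsilon w-1-2\epsilon(\lambda-\tfrac14)-\frac3{4w}
\equiv\frac{2\epsilon}w(w-w_+)(w+w_-), \tag{3.4}
\end{equation}
up to terms of order $w^{-2}$. The roots are
\[
w_+=\frac1{2\epsilon}+\lambda+\frac12+O(\epsilon),\qquad w_-=\frac34+O(\epsilon).
\]
Now define
\begin{equation}
\Phi(w)=|w-w_+|^{s}(w+w_-)^{1/2-s},\qquad
s=\frac{w_+}{2(w_++w_-)}=\frac12-\frac{3\epsilon}4+O(\epsilon^2). \tag{3.5}
\end{equation}
Then $d\ln\Phi/dw=w/[2(w-w_+)(w+w_-)]$, so $\kappa^\epsilon\Phi(w)$ is constant along the flow. Since $\Phi\simeq\sqrt w$ for large $w$, this constant is the static conductivity in the metallic phase. The exponent $s$ is the known unitary conductivity exponent.

The terms omitted in Eq.~(3.4) shift $w_+$ by $O(\epsilon)$ and $s$ by $O(\epsilon^2)$. For $w\ll w_+$, where $|dw/dl|\simeq1$, they integrate to a change of order $1/w$ in $w$. Their effect is therefore no larger than the error in Eq.~(3.2).

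\subsection{The Crossover}

Take the conductance $U(\mu)$ of the full model, and run $U^2$ with the \emph{unitary} flow from $\kappa=\mu$ back to $\kappa=m$. Call the result $\tilde w$. By construction,
\[
\mu^\epsilon\Phi(U^2)=m^\epsilon\Phi(\tilde w).
\]
The quantity $\tilde w$ has an expansion in $1/u(m)$ whose coefficients depend on $\mu/m$ and, in case (B), on $G'/G$. By renormalizability they are finite for $\epsilon\to0$.

These coefficients also remain bounded for $\mu/m\to0$. In that limit the massive modes can be integrated out \cite{dec}. The remaining modes are those of the unitary model, and symmetry allows only one term with two gradients. The frequency term keeps its coefficient because $\langle Q\rangle=\Lambda$. At each order, all other terms are suppressed by $\mu^2/m^2$ times powers of logarithms. Hence $U(\mu)$ follows a unitary trajectory, and $\tilde w$ becomes independent of $\mu$ order by order. The expansion of $\tilde w$ thus contains no large logarithms. We may calculate it at fixed $\mu/m$ and use it at all frequencies.

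At fixed $\mu/m$, Eq.~(3.4) gives
\[
\tilde w=(\mu/m)^{2\epsilon}U^2+\ln(m/\mu)+O(\epsilon)+O(u^{-2}),
\]
and Eq.~(2.20) gives $(\mu/m)^{2\epsilon}U^2=u^2+2F+O(\epsilon)+O(1/u)$. Therefore
\begin{equation}
\tilde w=u^2(m)+R+O(\epsilon)+O(1/u),\qquad R=2F+\ln(m/\mu), \tag{3.6}
\end{equation}
uniformly in $\mu$. We arrive at the equation of state
\begin{equation}
\boxed{\ \mu^\epsilon\,\Phi\big(\bar\sigma^2/\mu^{2\epsilon}\big)=m^\epsilon\,\Phi\big(u^2(m)+R\big),\qquad \mu^2=\Omega/\bar\sigma.\ } \tag{3.7}
\end{equation}
The two arguments of $\Phi$ lie on the same side of $w_+$. The functions $u$, $m$ and $\Phi$ are given by Eqs.~(2.16), (2.19) and (3.5), and $R$ is evaluated below. The errors amount to shifts of the left argument by $O(\epsilon)+O(U^{-2})$ and of the right argument by $O(\epsilon)+O(1/u)$, together with the higher-order corrections to the exponents.

Since $\Phi$ is monotonic on each side of $w_+$, Eq.~(3.7) determines $\bar\sigma$ for given $\mu$, and $\Omega=\mu^2\bar\sigma$ then follows. This relation can be inverted because $d\ln\Omega/d\ln\mu=2+O(1/U)$. For $G=0$ one has $m=\mu$ and $R=0$, and Eq.~(3.7) reduces to Eq.~(3.1). For $\mu\ll m$ its right-hand side is constant, and it becomes the four-loop equation of state of the unitary model.

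Equation (3.7) is controlled whenever $u(m)\gg1$ and $U\gg1$. In the metallic phase and on the critical line, both quantities are at least of order $\epsilon^{-1/2}$ at all frequencies. On the insulating side, $U$ decreases with decreasing frequency. If the equation is followed down to $U=0$, then $\mu$ tends to a constant and $\bar\sigma\propto\Omega$, as in an insulator. That last step is an extrapolation.

\subsection{The Threshold Function}

It remains to perform the sums in Eq.~(2.21). We first sum over the two members of each pair. A term containing $\eta_a\eta_b$ survives only if $a$ and $b$ are both Cooperons. A term containing $\chi_{ab}$ survives only if both are diffusons. In either case the sum gives a factor of 4. The $G'$-term survives only if $b$ is a Cooperon, and acquires a factor of 2.

In case (A), $m^2=\mu^2+G$. With $z=\mu^2/m^2$ we find
\[
F=-\tfrac14z\ln z-\tfrac12(2m^2-\mu^2)J(\mu,m,m)+\tfrac12\lambda .
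\]
We put $z=4\sin^2(\theta/2)$ with $0<\theta\le\pi/3$. Equation (2.22) then gives $m^2J=\Cl(\theta)/(2\sin\theta)$, and
\begin{equation}
R=\lambda-\tfrac12(1+z)\ln z-\cot\theta\ \Cl(\theta). \tag{3.8}
\end{equation}
This vanishes at $z=1$. For $z\to0$ the logarithms cancel. If we write the static limit as $R=\lambda-r$, then
\begin{equation}
r=1\qquad\text{in case (A)}. \tag{3.9}
\end{equation}

In case (B), we let $x_k=\mu^2+kG$ and label $L$ and $J$ by the values of $k$. Equation (2.19) reads $2m^\epsilon=3x_1^{\epsilon/2}-x_3^{\epsilon/2}$, which gives $m^4=x_1^3/x_3$ for $\epsilon\to0$. The 16 ordered choices of two Cooperon pairs, or of two diffuson pairs, are listed below. The third mode is always a diffuson.
\begin{center}
\begin{tabular}{c|cc|cc}
number & Cooperons $(k_a,k_b;k_c)$ & $\eta_a\eta_b$ & diffusons $(k_a,k_b;k_c)$ & $\chi_{ab}$\\ \hline
1 & $(3,3;0)$ & $+$ & $(0,0;0)$ & $+$\\
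3 & $(1,1;0)$ & $+$ & $(2,2;0)$ & $+$\\
3+3 & $(3,1;2)$, $(1,3;2)$ & $-$ & $(0,2;2)$, $(2,0;2)$ & $+$\\
6 & $(1,1;2)$ & $+$ & $(2,2;2)$ & $-$
\end{tabular}
\end{center}
The $G'$-term connects the $k=3$ Cooperon with each of the $k=1$ Cooperons. The result is
\begin{align}
F={}&-\frac{x_0L_0}4\Big(\frac3{x_1}+\frac1{x_3}\Big)-\frac{3x_4L_2}4\Big(\frac1{x_1}-\frac1{x_3}\Big)
+3G'\Big(\frac{L_1}{x_3}-\frac{L_3}{x_1}\Big) \notag\\
&-\tfrac12x_6J_{033}-\tfrac32x_2J_{011}+3x_2J_{123}-3x_0J_{112}
+\tfrac32(x_0+2x_2)J_{022}-\tfrac52\lambda. \tag{3.10}
\end{align}
For $\mu\to0$, Eq.~(2.23) shows that $J_{033}$, $J_{011}$ and $J_{022}$ contribute $(\frac14+\frac34-\frac34)\ln\mu^2$ to $F$. This cancels the explicit logarithm in $R$, as decoupling requires. In the same limit $m^2=G/\sqrt3$, and $J_{123}$ belongs to a right triangle with sides in the ratio $1:\sqrt2:\sqrt3$. Collecting the finite terms gives
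\begin{align}
r&=1+6\lambda+\frac52\ln2+\Big(\frac{11}4+\frac{8G'}G\Big)\ln3
-\frac3{\sqrt2}\Big[\Cl\big(\arccos\tfrac13\big)+\Cl\big(\arccos(-\tfrac13)\big)\Big] \notag\\
&\simeq5.51+8.79\,G'/G\qquad\text{in case (B)}. \tag{3.11}
\end{align}
For weak impurity scattering near the transition, Eq.~(2.18) drives $G'/G$ to $1/2$, so that $r\simeq9.90$.

There are two further checks. First, let $n=2$ and keep only $\Theta=\tau_0\otimes\sigma_z$. Each spin direction then sees a time reversal invariant potential, and $\sigma$ cannot depend on $G$ or $G'$. Indeed, all terms involving massive modes cancel in Eqs.~(2.19) and (2.21).

Second, in case (A) we can set $\mu=0$ in Eq.~(2.13) before letting $\epsilon\to0$. The integral is then $B=\epsilon I^2(m^2)/[2(1-\epsilon)m^2]$, and the two-loop term in $\bar\sigma$ is
\[
-\frac{1+\epsilon}{2d\epsilon(1-\epsilon)}\,\frac{m^{2\epsilon}}{u_B}
=-\Big[\frac1{4\epsilon}+\frac38+O(\epsilon)\Big]\frac{m^{2\epsilon}}{u_B}.
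\]
On the other hand,
\[
\Phi(u^2+\lambda-r)=u-\Big[\frac1{4\epsilon}+\frac r2-\frac18\Big]\frac1u+\dots
\]
The two agree for $r=1$. The order of the limits $\mu\to0$ and $\epsilon\to0$ is thus immaterial, as it should be.

\subsection{Mobility Edge and Localization Length}

From here on, $m$ denotes the static value of the Cooperon scale. In the metallic phase, Eq.~(3.7) gives the static conductivity
\begin{equation}
\bar\sigma_0=m^\epsilon\,\Phi\big(u^2(m)+\lambda-r\big). \tag{3.12}
\end{equation}
It vanishes with the unitary exponent $s$ when the argument of $\Phi$ reaches $w_+$. This happens at $u(m)=u_c$, where
\begin{equation}
u_c=\frac1{\sqrt{2\epsilon}}+\Big(r+\frac12\Big)\sqrt{\frac\epsilon2}+O(\epsilon). \tag{3.13}
\end{equation}
By Eq.~(2.16), the mobility edge is located at $(m\xi_0)^{-\epsilon}=1-\epsilon u_c/n$. Expanding the logarithm of this relation, we obtain the universal amplitude
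\begin{equation}
m\xi_0=\exp\left\{\frac1{n\sqrt{2\epsilon}}+\frac1{4n^2}
+\Big[\frac{2r+1}{2n}+\frac1{6n^3}\Big]\sqrt{\frac\epsilon2}+O(\epsilon)\right\}. \tag{3.14}
\end{equation}
The square bracket equals $5/3$ in case (A), and approximately $5.22$ in case (B). An abrupt matching of the two flows \cite{LI} determines only the first term in the exponent. In Eq.~(3.14) the relative error of $m\xi_0$ itself vanishes as $\epsilon\to0$.

To express this in terms of the disorder $t\propto1/u(\kappa)$ at a fixed reference scale $\kappa$, let $t_c^0$ be the critical disorder for $G=0$. In case (A), with $g=G/\kappa^2\ll1$,
\begin{equation}
1-t_c^0/t_c=(1-\epsilon u_c)\,g^{\epsilon/2}. \tag{3.15}
\end{equation}
This supplies the constant that is left undetermined in Eq.~(3.21b) of YB. In case (B), let $g=2(G+G')/3\kappa^2$, with the couplings taken at the scale $\kappa$. For $g\to0$, Eq.~(2.18) gives $(m/\kappa)^{2+3\epsilon}=(g/\sqrt3)(2/\epsilon u_c)^3$, and hence
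\begin{equation}
1-t_c^0/t_c=\Big(1-\frac{\epsilon u_c}2\Big)\Big[\frac g{\sqrt3}\Big(\frac2{\epsilon u_c}\Big)^3\Big]^{1/\phi},
\qquad \phi=\frac2\epsilon+3. \tag{3.16}
\end{equation}

We can now assess the interpolation of YB. For small $g$ their Eq.~(3.22) reads $\sigma_0=tg^{\epsilon/2}[f_1(f_1+1)]^{1/2}$, with $f_1=(1/t-1/t_c)g^{-\epsilon/2}$. In case (A) we have $u(m)-u_c=4f_1$, and to leading order $\Phi=(u^2-u_c^2)^{1/2}$. Dividing Eq.~(3.12) by $\kappa^\epsilon u(\kappa)$ to match their normalization, we find
\begin{equation}
\sigma_0=tg^{\epsilon/2}\Big[f_1\Big(f_1+\frac1{\sqrt{8\epsilon}}\Big)\Big]^{1/2}. \tag{3.17}
\end{equation}
Their functional form is thus correct at leading order. However, the unitary critical region is wider by a factor $(8\epsilon)^{-1/2}$, and the critical amplitude is larger by a factor $(8\epsilon)^{-1/4}$.

Finally, we consider $d=2$. The invariant of Eq.~(3.4) is then $\kappa\,e^{-w}(w+\frac34)^{3/4}$, and the equation of state becomes
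\begin{equation}
\bar\sigma^2-\tfrac34\ln\big(\bar\sigma^2+\tfrac34\big)
=\tilde w-\tfrac34\ln\big(\tilde w+\tfrac34\big)-\ln\big[m(\mu)/\mu\big], \tag{3.18}
\end{equation}
with $\tilde w$ from Eq.~(3.6). The invariant is the only scale of the low-energy unitary model. We make the standard assumption that this model has a finite localization length $\xi$, which must then be proportional to the inverse of the invariant. For $u=n\ln(m\xi_0)\gg1$ it follows that
\begin{equation}
\xi=\frac Cm\,u^{-3/2}\,e^{\,u^2-r}\,\big[1+O(1/u)\big]. \tag{3.19}
\end{equation}
The number $C$ belongs to the pure unitary model and cannot be obtained in perturbation theory. It is independent of the disorder, and of the strength and mechanism of the symmetry breaking, so it cancels from all ratios of localization lengths. The estimates of Refs.~\cite{LI,KR} have the leading behavior $\ln\xi\simeq u^2$, but an unknown factor in the matching scale makes them uncertain by a factor $e^{O(u)}$. Equation (3.19) removes this uncertainty.

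\end{document}
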